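# Sharp lower bounds for the valuation of the discriminant of a hypersurface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let f be a form of degree d in n+1 variables over a discrete valuation ring. We show that the valuation of its discriminant is at least the multiplicity of the discriminant at the reduction of f, also in mixed characteristic, and we characterize equality. We then study the least possible valuation when the special fiber has an s-dimensional singular locus. For s = 1 it is 2n(d−2)+2. For each s ≥ 2 we determine it for all but finitely many (n,d), and within a factor 2^s for all (n,d). The lower bounds hold in every characteristic, and the exact values are attained in residue characteristic ≠ 2.

## 1. Introduction

Let R be a discrete valuation ring with valuation v, uniformizer π and residue field k. Let f ∈ R[x₀,…,xₙ] be a form of degree d ≥ 2 with reduction f̄ ≠ 0. Write Δ for the discriminant, a primitive polynomial over ℤ. Let 𝒳 = {f = 0} ⊂ ℙⁿ_R, and let Σ ⊂ ℙⁿ_k be the singular subscheme of the special fiber. Put

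- s = dim Σ;
- μ = μ(f̄), the order of vanishing at f̄ of the polynomial Δ over k.

The numbers s, μ and v(Δ(f)) do not change under extensions of R with the same uniformizer. So we assume that **R is complete and k is algebraically closed**. Our lower bounds then apply to every discrete valuation ring.

### Previous results

Poonen and Stoll [PS] proved that v(Δ(f)) = 1 if and only if 𝒳 is regular and Σ is a single nondegenerate double point. They also proved the following lower bounds for v(Δ(f)):

- the number of points of Σ, if Σ is finite;
- max(s+1, ⌊(d−1)/2⌋), if s ≥ 1;
- d−1, if Σ contains a line;
- 2d−3, if n = 2 and s = 1 (with 4 in place of 5 when d = 4).

They showed that the minimum of v(Δ) over all lifts of f̄ is *at most* μ, and that it equals μ when μ ≤ 2.

Exact intersection-theoretic formulas are known. Eriksson [E] expresses v(Δ(f)) by a localized Chern class. Over ℂ, μ is the total Milnor number when Σ is finite [Di]. Aluffi and Cukierman [AC] express μ by a Segre class and evaluate it for plane curves.

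For resultants, Roy [R] and Ghidelli [G] bound the multiplicity when the zero scheme is finite. The recent preprint [RM] computes it from projective degrees, and bounds it using the degrees, multiplicities and dimensions of the components of the zero scheme. This applies to the partial derivatives of f̄ when d is invertible in k.

### New results

Define

$$\varepsilon(f)=\sup_P\ \min\{v(f(P)),v(\partial_0f(P)),\dots,v(\partial_nf(P))\},$$

where P runs over the primitive vectors with entries in finite extensions of R, and v(π) = 1.

**Theorem 1.** Suppose Σ ≠ ∅. Then ε(f) ≥ 1 and

$$\mu-1+\varepsilon(f)\ \le\ v(\Delta(f))\ \le\ \mu\,\varepsilon(f).$$

Thus v(Δ(f)) ≥ μ, with equality if and only if ε(f) = 1. The minimum of v(Δ) over the lifts of f̄ is exactly μ.

The inequality v(Δ(f)) ≥ μ is immediate in equal characteristic. In mixed characteristic its analogue fails for arbitrary polynomials, as x²−p over ℤ_p shows.

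Call an isolated singular point Q *tame* if, in some standard affine chart, f̄ is integral over the ideal 𝔪_Q·(∂₁f̄,…,∂ₙf̄). This holds in characteristic 0, and for nondegenerate double points in any characteristic.

**Corollary 2.** If Σ is finite, then v(Δ(f)) ≥ ∑_Q e_Q ≥ length Σ, where e_Q is the Hilbert–Samuel multiplicity of the ideal of Σ at Q. If every Q is tame, then e_Q is the Milnor number, and v(Δ(f)) = ∑ e_Q if and only if 𝒳 is regular.

The case ∑ e_Q = 1 is the first theorem of [PS].

For the main theorem, let [tˢ] denote the coefficient of tˢ, and put

$$M(n,d,s)=[t^s]\ (1+(d-1)t)^{s+1}\left(\frac{1+2(d-1)t}{1+2t}\right)^{n-s}.$$

For example, M(n,d,1) = 2n(d−2)+2 and M(3,d,2) = 9d²−28d+23. For fixed s, M has order (nd)ˢ when d ≥ 3. For quadrics M = s+1, the bound of [PS].

**Theorem 3.** Let d ≥ 3 and 0 ≤ s = dim Σ ≤ n−1.

**(a)** We have v(Δ(f)) ≥ M(n,d,s) in each of the following cases:

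1. s ≤ 1;
2. s = n−1;
3. Σ contains a linear space of dimension s;
4. n ≥ 100s³2ˢ;
5. d ≥ 50s²2ˢ.

**(b)** If char k ≠ 2, then for every such (n,d,s) there is an f with dim Σ = s and v(Δ(f)) = M(n,d,s).

**(c)** In all cases,

$$v(\Delta(f))\ \ge\ M_0(n,d,s):=\sum_{j=0}^s(s+1-j)\binom{n+1}{j}(d-2)^j\ \ge\ 2^{-s}M(n,d,s).$$

So for a one-dimensional singular locus, the bound ⌊(d−1)/2⌋ is replaced by the sharp bound 2n(d−2)+2. In residue characteristic ≠ 2, the minimum is now known in all cases for plane curves and for surfaces in ℙ³.

Bounds for arbitrary systems of forms, in terms of the components of their zero set, cannot give (a). A general system of n+1 forms of degree d−1 vanishing on a line has resultant multiplicity only (n+1)(d−2)+2, by Lemma 4 below. The gain comes from the fact that derivatives of f̄ tangent to Σ vanish to second order.

For each s ≥ 2, part (a) leaves finitely many pairs (n,d) undecided, and for these I prove only (c). I do not claim sharpness in characteristic 2.

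**Notation.** Put δ = d−1, a = d−2, c = n−s and S = k[x₀,…,xₙ]. The hyperplane class and its pullbacks are denoted by H.

## 2. Multiplicities of resultants

We use two standard facts.

**Positivity** [F, §§12.1–12.2]. Products of Chern classes of a globally generated bundle with powers of H have nonnegative degree. For a section of such a bundle, with rank equal to the dimension, each complete connected component of the zero locus contributes nonnegatively to the top Chern number.

**Persistence.** For r equations on a smooth family of r-dimensional varieties, the solution scheme is flat over the base at every isolated point of a fiber. So the total length of the isolated solutions cannot decrease on passing to a general fiber. Over a complete discrete valuation ring, isolated solutions in the special fiber lift to integral solutions of the same total length.

Let X be a projective variety of dimension n. Let 𝓔 be a bundle of rank n+1, generated by a space V of sections, with cₙ(𝓔) > 0. The variety {(x,σ) : σ(x) = 0} ⊂ X×V has dimension dim V − 1. Its pushforward to V, as a cycle, is the divisor of a homogeneous polynomial Res. Write ord(σ) for the order of vanishing of Res at σ. This is an upper semicontinuous function of σ.

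Suppose Res(σ+tτ) is not identically zero. By the projection formula, the multiplicity of a root t₀ is the total contribution of the zeros of σ+tτ in X×𝔸¹ above t₀. By positivity, this is at least the total multiplicity of the isolated zeros above t₀.

The next lemma is a version of the formula of [AC]. We include a proof valid in every characteristic.

**Lemma 4.** Let σ ≠ 0. Let B → X be a projective birational morphism on which the zero scheme of σ becomes a Cartier divisor D. Let Q = 𝓔/𝒪(D) be the quotient bundle on B. Then

$$\operatorname{ord}(\sigma)=D\cdot c_{n-1}(Q)=\int_B c(\mathcal E)\frac{D}{1+D}.$$

For general τ, the zeros of σ+tτ with t ≠ 0 form a finite scheme of length cₙ(𝓔) − ord(σ).

*Proof.* A general τ vanishes nowhere, and Res(σ+tτ) has order ord(σ) at t = 0. The image of τ in Q has a finite zero scheme of length cₙ(Q). This scheme lies in the smooth locus of B∖D, where we may also assume that B → X is an isomorphism. It is isomorphic to the scheme of zeros of σ+tτ with t ≠ 0. Hence deg Res − ord(σ) = cₙ(Q).

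Taking σ nowhere zero gives deg Res = cₙ(𝓔). Now use c(𝓔) = (1+D)c(Q). ∎

The class D/(1+D) pushes forward to the Segre class of the zero scheme. In that class, each irreducible component has its Hilbert–Samuel multiplicity as coefficient [F, §4.3].

For λ ∈ k define the bundle

$$E_\lambda=\ker\Big(\mathcal O(\delta)^{n+1}\oplus\mathcal O(d)\to\mathcal O(d),\quad (F,\phi)\mapsto\sum x_iF_i-\lambda\phi\Big).$$

Then c(E_λ) = (1+δH)ⁿ⁺¹, and E_λ ≅ 𝒪(δ)ⁿ⁺¹ for λ ≠ 0.

The bundle E = E_d is generated by the sections (∇g,g) with g ∈ S_d. It is an extension of 𝒪(d) by Ω¹(d). Since Ω¹(2) is globally generated and has no H¹, **the bundle E(−a) is globally generated.**

For V = S_d the polynomial Res is Δ, up to a scalar. Indeed, the incidence scheme is smooth over ℤ and birational onto {Δ = 0} [PS, §§2, 5], and pushforward commutes with specialization [F, §20.3]. Thus μ = ord(∇f̄, f̄), and the zero scheme of this section is Σ.

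## 3. Proofs of Theorem 1 and Corollary 2

We transfer equations to equal characteristic, as in the Krasner–Deligne theory of close local fields. Let R′ be a finite extension of R, with uniformizer ϖ and ramification index ν. There is an isomorphism of k-algebras

$$R'/\pi R'\cong k[t]/(t^\nu),\qquad \varpi\mapsto t.$$

For z ∈ R′, let z♭ ∈ k[[t]] be a lift of the image of z.

We also use a simple correction. For a form φ of degree d and a point P = (1,P₁,…,Pₙ), put

$$\ell_{\phi,P}=-x_0^{d-1}\Big(\phi(P)x_0+\sum_{i\ge1}\partial_i\phi(P)(x_i-P_ix_0)\Big).$$

Then φ+ℓ_{φ,P} is singular at P.

*Proof of Theorem 1.* Let Φ be the lowest homogeneous part of Δ(f̄+X); it has degree μ. Choose a form g over R with Φ(ḡ) ≠ 0. The reduction of Δ(f+ug) ∈ R[u] has order μ at u = 0. By Hensel factorization, this polynomial has exactly μ roots u₁,…,u_μ of positive valuation, and

$$v(\Delta(f))=\sum_i v(u_i).\tag{1}$$

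Let u be one of these roots. Then f+ug is singular at a primitive point P over some R′, and we may assume P₀ = 1. The values of f and its derivatives at P are divisible by u. Hence v(u) ≤ ε(f).

We claim that v(u) ≥ 1. If not, then 0 < ord_t u♭ < ν. The form φ = f̄+u♭ḡ and its derivatives vanish at P♭ modulo t^ν. So ℓ = ℓ_{φ,P♭} is divisible by t^ν, and ℓ/u♭ is divisible by t. Therefore

$$0=\Delta\big(\bar f+u^\flat(\bar g+\ell/u^\flat)\big)=(u^\flat)^\mu\big(\Phi(\bar g)+O(t)\big),$$

a contradiction. With (1), this proves ε(f) ≥ 1 and μ ≤ v(Δ(f)) ≤ με(f).

The bound v(Δ) ≥ μ holds for every lift of f̄, and k is infinite. Hence

$$\Delta(f+\pi X)\in\pi^\mu R[X].\tag{2}$$

The degree μ part of π^{−μ}Δ(f+πX) reduces to Φ ≠ 0. So some lift has valuation exactly μ.

Finally, suppose that f and its derivatives have valuation at least η ≥ 1 at a primitive point P, with P₀ = 1. The coefficients of ℓ_{f,P} have valuation at least η, and Δ(f+ℓ_{f,P}) = 0. Substituting X = ℓ_{f,P}/π in (2) gives v(Δ(f)) ≥ μ+η−1. ∎

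*Proof of Corollary 2.* Lemma 4 gives μ = ∑ e_Q. In a regular local ring, the multiplicity of an ideal of finite colength is at least its colength. At a tame point, the n partial derivatives generate a reduction of the ideal of Σ, so e_Q is the Milnor number.

Put a tame point Q at the origin of an affine chart, and write f = πb+f₁(x) with f₁(0) = 0. Then 𝒳 is regular at Q if and only if b is a unit.

Let P = ϖP′ reduce to Q and satisfy v(∂ᵢf(P)) ≥ 1 for 1 ≤ i ≤ n. We claim that v(f₁(P)) > 1. The derivatives of f̄ have order at least ν at tP′♭. By tameness, f̄(tP′♭) has order at least ν+1. Now f₁(ϖP′)/ϖ is a polynomial over R in ϖ and P′. Its image in k[t]/(t^ν) is f̄(tP′♭)/t = 0, which proves the claim.

If b is a unit, then v(f(P)) = 1 for every such P. So ε(f) = 1 when 𝒳 is regular. If b is not a unit, persistence gives a point P reducing to Q with ∂₁f(P) = … = ∂ₙf(P) = 0. Then v(f(P)) > 1, and Euler's relation shows that ε(f) > 1. Now apply Theorem 1. ∎

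By Theorem 1, it remains to prove Theorem 3 with μ in place of v(Δ(f)). **From now on we work over k, write f for f̄, and assume d ≥ 3.** Fix an s-dimensional irreducible component Z of Σ, with its reduced structure. Let e be its degree, Λ its linear span, and m = dim Λ.

## 4. The universal bound

A change of variable in a residue gives, for any power series Ψ,

$$[t^j](1+\delta t)^{j+1}\Psi(t)=[t^j](1-\delta t)^{-2}\,\Psi\Big(\frac t{1-\delta t}\Big).\tag{3}$$

In particular,

$$M=[t^s]\,(1-\delta t)^{-2}\Big(1+\frac{2at}{1-(a-1)t}\Big)^c .$$

Each of the c+2 factors is coefficientwise at most 1/(1−2at). The expression in the last parentheses is also coefficientwise at most 1+2δt/(1−δt). Using (3) again for the second estimate, we obtain

$$M\le(2a)^s\binom{n+1}s,\qquad M\le K\delta^s,\quad\text{where } K=[t^s](1+t)^{s+1}(1+2t)^c.\tag{4}$$

*Proof of Theorem 3(c).* Choose a c-dimensional subspace W ⊂ kⁿ⁺¹ with ℙ(W)∩Z = ∅. Let X be the bundle of lines in 𝒪_Z(−1)⊕W. Addition of vectors defines a morphism ψ: X → ℙⁿ, generically finite of degree e. Let σ = (∇f,f). By Lemma 4 and the projection formula, ord(ψ\*σ) = eμ.

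The section Z₀ = ℙ(𝒪_Z(−1)) is regularly embedded in X and is cut out by c sections of ψ\*𝒪(1). Since E(−1) is globally generated, so is ψ\*E⊗I_{Z₀}. Let G be the exceptional divisor of the blow-up of Z₀. A general section of ψ\*E⊗I_{Z₀} gives a nowhere vanishing section of ψ\*E(−G), because the rank is n+1.

The section ψ\*σ vanishes on Z₀. Semicontinuity and Lemma 4 therefore give

$$e\mu\ \ge\int_{Z_0}\frac{(1+\delta H)^{n+1}}{(1+H)^c}=e\,[t^s]\frac{((1+t)+at)^{n+1}}{(1+t)^{n-s}}=eM_0.$$

The inequality M₀ ≥ 2⁻ˢM follows from (4). ∎

## 5. Linear spaces and divisors

Suppose that, on some model, the ideal of Σ is 𝒪(−G)·I_W, where G is a Cartier divisor and W is regularly embedded with normal bundle N. The residual formula [F, Proposition 9.2] and Lemma 4 give

$$\mu=\int(1+\delta H)^{n+1}\left(\frac G{1+G}+\frac{[W]}{(1+G)\,c(N\otimes\mathcal O(G))}\right).\tag{5}$$

We also use the elementary identity

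$$2\,[\xi^{c-1}]\frac{(\alpha+\xi)^c}{\beta-2\xi}=\Big(1+\frac{2\alpha}\beta\Big)^c-1.\tag{6}$$

*Proof of Theorem 3(b) and (a)(3).* Assume first that char k ≠ 2. Use coordinates y₀,…,y_s,x₁,…,x_c. The forms singular along Z = {x = 0} are those in (x)². Let f be a general such form. It is smooth away from Z, because these forms realize all first-order jets at every point outside Z.

Blow up Z. The exceptional divisor is G = ℙˢ×ℙ^{c−1}, with hyperplane classes H and ξ = H−G. Write x = uw locally, so that f = u²(q(y,w)+O(u)), where q is general of bidegree (a,2). The ideal of Σ becomes

$$u\cdot\big(u(q+O(u)),\ u(\partial_yq+O(u)),\ \partial_wq+O(u)\big).$$

By Bertini's theorem, {q = 0} is smooth. Hence this ideal equals 𝒪(−G)·I_W, where W = {∂_w q = 0} ⊂ G. The map q ↦ ∂_w q is surjective at each point of G. So W is empty or a complete intersection of c divisors of class aH+ξ = δH−G.

Thus c(N⊗𝒪(G)) = (1+2G)(1+δH)^c. After a partial fraction expansion, (5) becomes

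$$\mu=\int_G(1+\delta H)^{s+1}\left(\frac{(1+\delta H)^c-(\delta H-G)^c}{1+G}+\frac{2(\delta H-G)^c}{1+2G}\right).$$

Integration over G takes the coefficient of Hˢξ^{c−1}. The first fraction is ∑ᵢ(1+δH)ⁱ(aH+ξ)^{c−1−i}, so its coefficient of ξ^{c−1} is 1. By (6), that of the second fraction is ((1+2δH)/(1+2H))^c − 1. Hence μ = M, which proves (b).

By semicontinuity, μ ≥ M for every f ∈ (x)². In characteristic 2, lift f to a form in (x)² over the Witt vectors. The order of vanishing of Δ cannot decrease under reduction, so again μ ≥ M. ∎

This includes the case s = 0.

*Proof of Theorem 3(a)(2).* Here f = q²g with deg q = e. By lifting and semicontinuity, we may assume that char k = 0 and that q and g are general. The ideal of Σ is then q·(q,g). Apply (5) with G = eH and W = {q = g = 0}, and then use (3):

$$\begin{aligned}(n+1)\delta^n-\mu&=[H^n]\frac{(1+\delta H)^{n+1}(1+dH)}{(1+2eH)(1+(d-e)H)}\\&=[t^n]\frac1{1-\delta t}\cdot\frac{1+t}{(1-(e-1)t)(1-(d-2e-1)t)}.\end{aligned}$$

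The last fraction is coefficientwise at most (1+t)/(1−(d−3)t), which is its value for e = 1. For d > 2e, this holds because e−1 and d−2e−1 are nonnegative with sum at most d−3. For d = 2e, the fraction is 1/(1−(e−1)t), and e−1 ≤ d−3.

So μ is least for e = 1, where it equals M by the previous proof. ∎

## 6. Three estimates

Assume s ≥ 1. We first pass to an ordinary resultant. This lets us treat the case where char k divides d together with the others.

**Lemma 5.** We have μ ≥ (s+1)aˢe. If the hyperplane x₀ = 0 is general, the system

$$F=(F_0,\dots,F_n)=(f,\partial_1f,\dots,\partial_nf)$$

has the same zero set as Σ. Its order ρ = ord(F), as a section of 𝒪(d)⊕𝒪(δ)ⁿ, satisfies

$$\rho\le\Big(1+\frac{s}{(s+1)a}\Big)\mu<2\mu.\tag{7}$$

*Proof.* Let B be the blow-up of Σ, with D and Q as in Lemma 4. Put γ_j = D·Hʲ·c_{n−1−j}(Q(−a)). Then γ_j ≥ 0, and γ_j = 0 for j > s. Also γ_s ≥ e, since γ_s is the degree of the s-dimensional part of the Segre class of Σ. As Q has rank n,

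$$\mu=\sum_{j=0}^s(j+1)a^j\gamma_j.$$

This proves the first assertion.

The locus in B where the line 𝒪(D) ⊂ E lies in Ω¹(d) has dimension at most n−1, because f ≠ 0. At each of its points, this line determines a hyperplane of ℙⁿ. Choose Π = {x₀ = 0} different from all these hyperplanes.

The projection E → 𝒪(d)⊕𝒪(δ)ⁿ is an isomorphism outside Π. On Π its kernel is the line 𝒪(δ) corresponding to Π. By the choice of Π, the line 𝒪(D) is still a subbundle of 𝒪(d)⊕𝒪(δ)ⁿ. So the zero scheme of F on B is D.

For the same reason, Q′ = Q/𝒪(δ) is a bundle of rank n−1 over the preimage of Π. Lemma 4 gives

$$\rho-\mu=\int H(1+\delta H)^n\frac D{1+D}=D\cdot H\cdot c_{n-2}(Q').$$

The bundle Q′(−a) is globally generated, and c(Q(−a)) = (1+H)c(Q′(−a)). Expanding as before and using positivity, we get

$$\rho-\mu\le\sum_{j=1}^sja^{j-1}\gamma_j\le\frac{s}{(s+1)a}\,\mu.\qquad∎$$

Fix such an x₀, not vanishing identically on Z. We give three lower bounds for ρ. The first is useful when e or m is large, the second when m is small, and the third when e is small.

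### 6.1. Counting conditions

Let I ⊂ S be the ideal of Z, and let I^{(j)} be its symbolic powers. Put

$$h(Z)=\liminf_{j\to\infty}\ n!\,j^{-n}\dim\,(S/I^{(j)})_{\delta j}.$$

**Lemma 6.** ρ ≥ h(Z).

*Proof.* Take a general system (G₀,…,Gₙ) with the same degrees as F. Let Y ⊂ ℙⁿ×ℙ¹ be the integral hypersurface F₀+tG₀ = 0, and let L = 𝒪(δ,1)|_Y. Then Lⁿ = deg Res.

Blow up the ideal 𝔟 = (t,F₁,…,Fₙ) on Y, with exceptional divisor D′. The class L−D′ is globally generated. Its sections Fᵢ+tGᵢ, for 1 ≤ i ≤ n, have isolated zeros of total length Lⁿ−ρ over t ≠ 0. By positivity and asymptotic Riemann–Roch,

$$\rho\ge L^n-(L-D')^n=\lim_{j\to\infty} n!\,j^{-n}\big(h^0(L^j)-h^0(L^j\otimes\mathfrak b^j)\big).$$

Forms of degree δj give sections of Lʲ. Near the generic point of Z×{0}, the map Y → ℙⁿ is an isomorphism, and it carries 𝔟 into the ideal of Z. So a form giving a section of Lʲ⊗𝔟ʲ lies in I^{(j)}. ∎

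**Lemma 7.**

1. If κ is a positive integer with κ ≤ min(e,δ), then $h(Z)\ge\kappa\binom ns(\delta-\kappa)^s$.
2. $h(Z)\ge\frac{m-s+1}{4s}\binom ns a^s$.
3. Let s = 1. Then h(Z) is at least 2na if m ≥ 2, at least 3na−3/2 if m ≥ 3, and at least 4na−10/3 if m ≥ 4.

*Proof.* Choose coordinates x₀,…,x_c,y₁,…,y_s such that {y = 0} is a general ℙ^c. It meets Z transversally in e smooth points, which span a ℙ^{m−s}.

Let φ ∈ I^{(j)}, and let ∑_{|β|=l} y^β φ_β(x) be its part of lowest degree in y. Each φ_β has multiplicity at least j at each of the e points. Indeed, at such a point the yᵢ and local equations of Z form a regular system of parameters, so Iʲ∩(y)ˡ = Iʲ(y)ˡ locally. It follows that

$$\dim(S/I^{(j)})_{\delta j}\ \ge\ \sum_{\beta\in\mathbb N^s}N_j(\delta j-|\beta|).\tag{8}$$

Here N_j(i) is the number of conditions imposed on forms of degree i on ℙ^c by multiplicity j at any chosen subset of the e points.

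(1) Choose κ points. For i ≥ κj their conditions are independent, so $N_j(i)=\kappa\binom{j-1+c}{c}$. Sum over |β| ≤ (δ−κ)j.

(2) Choose κ = m−s+1 linearly independent points, and make them coordinate points. Then N_j(i) counts the monomials x^α of degree i such that α_l > i−j for at least one of κ given indices l.

Suppose i ≥ (1+1/(2s))j. Each index accounts for $\binom{j-1+c}{c}$ monomials. No monomial is counted 2s+1 times, since that would give i > (2s+1)(i−j). Summing (8) over this range gives

$$h(Z)\ge\frac{\kappa}{2s}\binom ns\Big(a-\frac1{2s}\Big)^s\ge\frac{\kappa}{4s}\binom ns a^s.$$

(3) Choose κ ≤ m coordinate points as in (2). By (8), h(Z) is at least n! times the volume of the union of the κ sets

$$A_l=\{\alpha\in\mathbb R_{\ge0}^n:\ |\alpha|\le\delta,\ |\alpha|-\alpha_l<1\}.$$

Each has normalized volume nδ−(n−1) = na+1.

Consider an intersection of r ≥ 2 of these sets. The condition |α| ≤ δ is automatic there. Divide the intersection according to which of the r coordinates is smallest. This gives r simplices, each of normalized volume 1/(r−1). By inclusion–exclusion,

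$$h(Z)\ge\kappa(na+1)+\sum_{r=2}^\kappa(-1)^{r-1}\binom\kappa r\frac r{r-1}.$$

Take κ = 2, 3, 4. ∎

### 6.2. Components with small span

**Lemma 8.** If n ≥ 3m+2, then $\rho\ge e\,(2a)^s\binom{n-2m-1}{s}$.

*Proof.* **Preparing the system.** Keeping x₀, choose coordinates with Λ = {x_{m+1} = … = xₙ = 0}.

Let z be a general point of Z. Then dF₀(z) = 0. The Hessian of f at z is symmetric and annihilates T_zZ ⊂ T_zΛ. So there are s+1 independent linear relations among dF₀(z),…,dF_m(z).

By Noether normalization, the algebra k[F₁|_Λ,…,Fₙ|_Λ] is integral over the subalgebra generated by m+1 linear combinations of its generators. After an invertible linear change of F_{m+1},…,Fₙ, we may therefore assume:

(∗) each Fᵢ with i ≥ 1 is integral over the ideal (F₁,…,F_{2m+1})+I_Λ.

Now add general elements of I_Λ², of the appropriate degrees, to F₀,…,F_{2m+1}. By semicontinuity, it suffices to bound the order of this new system. The change preserves (∗) and the differentials at z. Since dim Λ ≤ n−2m−2, the forms F₀,…,F_{2m+1} now define a complete intersection.

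**An auxiliary complete intersection.** For a general system (Gᵢ), put

$$Y=\{F_i+tG_i=0:\ 0\le i\le2m+1\}\subset\mathbb P^n\times\mathbb P^1.$$

It is a complete intersection of dimension r = n−2m−1 > s. At (z,0), the differentials of its equations lie in the span of dt and the dFᵢ(z). So, after a linear change, s of its local equations vanish to order at least 2. Hence Y has multiplicity at least 2ˢ along Z×{0}.

Let 𝔟 = (t,I_Λ)𝒪_Y. By (∗), its zero set is (Λ∩Σ)×{0}. This set has dimension s and has Z×{0} as a component. Take the normalized blow-up of 𝔟 on each component of Y, counted with its multiplicity. Let D′ be the exceptional divisor, and put L = 𝒪(δ,1).

**The estimate.** The class L−D′ is globally generated. On Y we have Fᵢ = −tGᵢ ∈ 𝔟 for i ≤ 2m+1. By (∗), the remaining r equations Fᵢ+tGᵢ are integral over 𝔟, so they give sections of L−D′. As in Lemma 6,

$$\rho\ \ge\ L^r-(L-D')^r=\sum_{i=0}^{r-1}D'\cdot L^i\cdot(L-D')^{r-1-i}.$$

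On D′ we have L = δH and L−D′ = aH+ξ, where ξ = H−D′ is globally generated. All terms in the expansion are nonnegative. Keeping those that contain exactly Hˢ gives

$$\rho\ \ge\ a^s\sum_{i=0}^s\binom{r-1-i}{s-i}\,D'H^s\xi^{r-1-s}=a^s\binom rs\,D'H^s(-D')^{r-1-s}.$$

The last intersection number is the degree of the s-dimensional part of the Segre class of V(𝔟) in Y. The coefficient of Z×{0} in that class is at least the multiplicity of Y along it. So this number is at least 2ˢe. ∎

### 6.3. Components of small degree

**Lemma 9.** If b = δ−2e ≥ 1, then ρ ≥ e(K−s−1)bˢ, with K as in (4).

*Proof.* **Local coordinates.** Work in the chart x₀ = 1. Choose general affine linear functions y₁,…,y_s. They define a generically étale map of degree e from Z to 𝔸ˢ. Choose polynomials q₁,…,q_c of degree at most e that vanish on Z and have independent differentials at its general point. Equations of general cones over Z have these properties (a classical device; see [M]).

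There is then an open set U ⊂ 𝔸ⁿ such that:

- (y,q) is étale on U;
- Z∩U = {q = 0}∩U;
- Z∩U is finite étale of degree e over a dense open set U₀ ⊂ 𝔸ˢ.

For any system T = (T₀,…,Tₙ) with the same degrees as F, write on U

$$\sum_{i=1}^nT_i\,dx_i=\sum_{i=1}^cT_i'\,dq_i+\sum_{j=1}^sT_j''\,dy_j,\qquad T_0''=T_0.$$

Let 𝒱 be the vector space of systems T with all T′ᵢ ∈ (q) and all T″ⱼ ∈ (q)² on U. Since f ∈ (q)² on U, we have F ∈ 𝒱. By semicontinuity, it suffices to bound ord(T) for general T ∈ 𝒱.

**Rescaling.** Let T ∈ 𝒱, and let G and J be arbitrary systems. The variety

$$\{(p,w,\lambda,u)\in U\times(\mathbb A^c\setminus0)\times\mathbb A^1\times\mathbb A^1:\ q(p)=uw\}$$

is smooth of relative dimension n+1 over the u-line. On it, consider the n+1 regular equations

$$u^{-1}\big(T'+u^2(G'+\lambda J')\big)=0,\qquad u^{-2}\big(T''+u^2(G''+\lambda J'')\big)=0.\tag{9}$$

Suppose that for one triple (T,G,J), the isolated solutions at u = 0 have total length N. By persistence, the length is at least N for a general triple, and the solutions lift over k[[u]].

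The lifts are isolated zeros of T+u²G+θJ, and θ = u²λ has positive valuation at each of them. So the polynomial Res(T+u²G+θJ) in θ has at least N roots of positive valuation. Reducing modulo u shows that it has exactly ord(T) such roots. Hence ord(T) ≥ N.

**A special triple.** Take

$$T'=A(y)q,\quad T_j''=B_j(y;q),\quad G'=J'=0,\quad G_j''=g_j(y),\quad J_j''=\tilde g_j(y).$$

Here A is a c×c matrix and B₀,…,B_s are quadratic forms in q. Their coefficients, and the g_j and g̃_j, are general polynomials in y of degree at most b. These systems have degree at most b+2e = δ, so they are allowed.

At u = 0, the equations (9) are the pullback, by the degree e cover Z∩U → U₀, of

$$A(y)w=0,\qquad B_j(y;w)+g_j(y)+\lambda\tilde g_j(y)=0\quad(0\le j\le s).\tag{10}$$

Let 𝒫 be the bundle of lines in 𝒪(−2)⊕𝒪² over ℙ^{c−1}. Let ξ be the hyperplane class of the base and ζ = c₁(𝒪_𝒫(1)). The map (w,λ) ↦ [w⊗w : 1 : λ] is finite flat of degree 2 onto a dense open subset of 𝒫.

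The equations (10) come from general members of base-point-free linear systems on ℙˢ×𝒫. There are c of class bH+ξ and s+1 of class bH+ζ. Their common zeros are finite in number and lie in any prescribed dense open set. The class ζ^{2+i} pushes forward to (2ξ)ⁱ. So, by (6),

$$N=2e\,[H^s\xi^{c-1}]\frac{(bH+\xi)^c(1+bH)^{s+1}}{1-2\xi}=e\,[H^s](1+bH)^{s+1}\big((1+2bH)^c-1\big).$$

This equals e(K−s−1)bˢ. ∎

## 7. Large dimension or large degree

We prove cases (4) and (5) of Theorem 3(a) for s ≥ 2. By §5 we may assume e ≥ 2. We show that then μ > M.

**Case n ≥ 100s³2ˢ.** Suppose first that m−s+1 ≥ 16s2ˢ. We have $\binom ns\ge\frac12\binom{n+1}s$. So (7), Lemmas 6 and 7(2), and (4) give

$$\mu>\frac{m-s+1}{16s}\binom{n+1}s a^s\ge(2a)^s\binom{n+1}{s}\ge M.$$

Otherwise m+1 < 16s2ˢ+s ≤ (65/4)s2ˢ. It follows that n > 4s(s+1)(m+1), so Lemma 8 applies. A union bound gives

$$\binom{n-2m-1}s\ge\Big(1-\frac{s(2m+2)}{n+1}\Big)\binom{n+1}s>\frac{2s+1}{2s+2}\binom{n+1}s.$$

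By (7), μ ≥ (s+1)ρ/(2s+1). Since e ≥ 2, Lemma 8 yields

$$\mu>\frac{s+1}{2s+1}\cdot2\cdot\frac{2s+1}{2s+2}\,(2a)^s\binom{n+1}s\ge M.$$

**Case d ≥ 50s²2ˢ.** Put κ = 4(s+1)2ˢ, so that δ ≥ 8sκ.

Suppose first that e ≥ κ. We have (δ−κ)ˢ ≥ δˢ/2 and $\binom ns\ge\frac1{s+1}\binom{n+1}s$. So (7), Lemmas 6 and 7(1), and (4) give

$$\mu>\frac{\kappa}{4(s+1)}\binom{n+1}s\delta^s\ge M.$$

Otherwise 2 ≤ e < κ, so δ > 4(2es+1). Since c ≥ 1, we have K ≥ (s+1)², and hence K−s−1 ≥ 2K/3. By (7), μ ≥ (1−1/δ)ρ. Lemma 9 and (4) now give

$$\mu\ge\frac43K\delta^s\Big(1-\frac1\delta\Big)\Big(1-\frac{2e}\delta\Big)^s\ge\frac43K\delta^s\Big(1-\frac{2es+1}\delta\Big)>K\delta^s\ge M.\qquad∎$$

## 8. One-dimensional singular loci

It remains to prove μ ≥ 2na+2 when s = 1. By §5 we may assume that Z is not a line. Let S₊ = (x₀,…,xₙ).

**Case 1: f ∈ S₊I.** By Euler's relation, this always holds when d is invertible in k.

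Write f = ∑ xᵢfᵢ with fᵢ ∈ I_δ, and write a general form of degree d as g = ∑ xᵢgᵢ. Consider the sections

$$\sigma_\lambda=\big(\nabla f+(\lambda-d)(f_i)_i,\ f\big),\qquad \tau_\lambda=\big(\nabla g+(\lambda-d)(g_i)_i,\ g\big)$$

of E_λ. For λ = d, the zeros of σ_λ+tτ_λ with t ≠ 0 have total length (n+1)δⁿ−μ. For general λ, the section τ_λ still vanishes nowhere, so persistence gives ord(σ_λ) ≤ μ.

For general λ, σ_λ is a system of n+1 forms of degree δ. Its zero scheme contains Z and has dimension 1. Blow up this scheme, with exceptional divisor D. Let γ ≥ e ≥ 2 be the degree of the one-dimensional part of its Segre class. Expanding the formula in Lemma 4 gives

$$\operatorname{ord}(\sigma_\lambda)=\delta^n-(\delta H-D)^n+\delta\gamma.$$

The class δH−D is globally generated. Asymptotic Riemann–Roch, as in Lemma 6, gives δⁿ−(δH−D)ⁿ ≥ h(Z). By Lemma 7(3),

$$\mu\ge2na+2\delta>2na+2.$$

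**Case 2: f ∉ S₊I.** If Z were a plane curve, the square of its equation would divide f|_Λ, and f would lie in S₊I. So n ≥ m ≥ 3.

Suppose that μ ≤ 2na+1. Since ρ is an integer, (7) gives

$$h(Z)\le\rho\le2na+n+1.\tag{11}$$

If a ≥ 2, this contradicts the bound h(Z) ≥ 3na−3/2 of Lemma 7(3), because n ≥ 3.

So a = 1 and f is a cubic. It vanishes on every secant line of Z. If m = 3, these lines are dense in Λ, so f ∈ I_Λ and hence f ∈ S₊I. Therefore m ≥ 4.

Lemma 7(3) and (11) now give 4n−10/3 ≤ 3n+1, so n = m = 4. By Lemma 5, 2e ≤ μ ≤ 9. Thus Z is a rational normal quartic. Its ideal is generated by quadrics, so f ∈ S₊I, a contradiction.

This completes the proof of Theorem 3. ∎

## References

[AC] P. Aluffi and F. Cukierman, *Multiplicities of discriminants*, Manuscripta Math. 78 (1993), 245–258.

[Di] A. Dimca, *Milnor numbers and multiplicities of dual varieties*, Rev. Roumaine Math. Pures Appl. 31 (1986), 535–538.

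[E] D. Eriksson, *Discriminants and Artin conductors*, arXiv:1106.3096.

[F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[G] L. Ghidelli, *Multigraded Koszul complexes, filter-regular sequences and lower bounds for the multiplicity of the resultant*, arXiv:1912.04047.

[M] D. Mumford, *Varieties defined by quadratic equations*, in *Questions on Algebraic Varieties* (C.I.M.E., Varenna, 1969), 29–100.

[PS] B. Poonen and M. Stoll, *The valuation of the discriminant of a hypersurface*, arXiv:2510.14434.

[R] D. Roy, *A small value estimate for 𝔾ₐ×𝔾ₘ*, arXiv:1301.0663.

[RM] *Resultant multiplicity via projective degrees and applications to tensor eigenvalues*, arXiv:2609.01268.
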